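# A short proof of the FPRAS for parity and not-all-equal constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** McQuillan proved that Holant problems with parity and not-all-equal constraints have a fully polynomial randomised approximation scheme (FPRAS). We give a short, self-contained proof by a different method. We replace each constraint by one random linear equation over $\mathbb F_2$, and redraw minimal dependent sets of equations until none is left. Multiplying the signs of the redrawn sets gives an exact formula for the number of solutions, in terms of averages that are easy to estimate. No mixing time has to be bounded, and no solution is ever constructed.

## 1. Introduction

An instance of #ParityNAE is a multigraph $G=(V,E)$ with each vertex labelled Even, Odd or NAE. A *solution* is a set $x\subseteq E$ such that

- each Even vertex has an even number of incident edges in $x$;
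- each Odd vertex has an odd number of incident edges in $x$;
- each NAE vertex has an incident edge in $x$ and an incident edge outside $x$.

Degrees are unbounded, and a loop counts as two incidences. We call Even and Odd vertices *parity vertices*. Let $Z$ be the number of solutions.

**Theorem 1** (McQuillan [1, Theorem 1]). *#ParityNAE has an FPRAS. That is, there is a randomised algorithm that, given $G$ and $0<\varepsilon<1$, runs in time polynomial in the size of $G$ and in $1/\varepsilon$, and outputs $\widehat Z$ with*
$$\Pr\big[e^{-\varepsilon}Z\le \widehat Z\le e^{\varepsilon}Z\big]\ge 3/4 .$$

### Previous work

To my knowledge, the only previous proof is McQuillan's [1, Sections 3–6]. It has four parts:

1. A theory of *windable* functions, including closure properties and the windability of NAE.
2. A mixing bound for a Markov chain on near-assignments, by multicommodity flows extending those of Jerrum and Sinclair [2].
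3. A theory of *strictly terraced* functions, which bounds the total weight of near-assignments.
4. Cornuéjols' general factor algorithm [3], to find a starting state, and the reduction from counting to sampling [4].

Huang, Lu and Zhang [5] refined the presentation of winding and characterised symmetric windable functions by linear equations. Their framework keeps the Markov chain and the flows, and it takes the near-assignment bound as a hypothesis.

Other proofs are known for the special case of sink-free orientations, by coupling [6] and by sink popping [7, 8]. The recent FPRAS for perfect matchings in general graphs [9, 10] applies to constraints that have matchings gadgets. No such gadget for NAE of arbitrary degree is given in [1], and I know of none.

### What is new

We prove Theorem 1 in full, without any of the four parts above. The proof consists of two short lemmas and the resulting formula (7). The only results quoted without proof are textbook facts from probability.

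There are two new ideas.

- Popping is applied to linear dependencies among random equations, rather than to violated constraints. The number of solutions is recovered from the signs of the popped sets.
- One inequality across a single edge, (3) below, controls both the running time and the accuracy.

McQuillan also generalises his theorem to strictly terraced windable functions [1, Theorem 4]. We do not reprove that generalisation. Our argument extends in a different direction, and covers a function that is not windable (Section 7).

### Borrowed ideas

Testing a vector with a random parity is a standard device, familiar from Razborov [11] and Smolensky [12]. A similar average over even subsets appears in [1, Lemma 9], where it is used to prove windability.

Popping, and its analysis by stacks, are due to Wilson and Propp [13]. The method was developed further in [7, 14, 15]. Parts (a) and (b) of Lemma 3 are instances of known facts about partial rejection sampling [14, 16]. Identity (4) is a probabilistic form of the Cartier–Foata identity [17]; Jerrum's survey [18] explains that connection. We prove everything that we use.

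## 2. Preprocessing

Apply the following steps in order.

1. Replace each loop by two parallel edges to a new Even vertex. This preserves $Z$.
2. If some NAE vertex has degree at most 1, output $0$. Relabel each NAE vertex of degree 2 as Odd. This preserves $Z$.
3. While two parity vertices are joined by $t\ge1$ edges, delete all $t$ edges and merge the two vertices, adding their parities modulo 2. This divides $Z$ by exactly $2^{t-1}$.
4. Count the solutions of each tree component exactly, and remove that component.

Step 4 is the usual dynamic programme. Root the tree, and let $N_v(c)$ count the ways to satisfy $v$ and its descendants when the edge above $v$ has value $c\in\{0,1\}$. Each constraint depends only on the number of chosen edges. So $N_v(c)$ is a sum of coefficients of the polynomial $\prod_{u\text{ child of }v}(N_u(0)+N_u(1)X)$, and the same holds for the total at the root.

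If nothing remains, we are done. Otherwise no two parity vertices are adjacent, so we may assume:

> $G$ has no loops, every NAE vertex has degree at least 3, and every component contains a cycle through an NAE vertex.

Here two parallel edges count as a cycle. From now on $G$ has $n$ vertices, $m$ edges and $p$ parity vertices.

## 3. A random linear system

Identify subsets of $E$ with vectors in $\mathbb F_2^E$, and let $E_v$ be the set of edges at $v$. Independently for each vertex $v$, form an equation $a_v\cdot x=b_v$ as follows.

- If $v$ is Even or Odd, then $a_v=E_v$, and $b_v$ is $0$ or $1$ respectively.
- If $v$ is NAE, then $a_v$ is a uniformly random subset of $E_v$ of even size (possibly empty), and $b_v=1$.

We call $a_v$ the *row* of $v$.

Fix $x$ and an NAE vertex $v$. The linear form $a\mapsto a\cdot x$ vanishes on all even subsets of $E_v$ exactly when $x$ is constant on $E_v$. So the equation at $v$ holds with probability $1/2$ if $x$ satisfies $v$, and with probability $0$ otherwise.

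Now let $x\in\mathbb F_2^E$ be uniform and independent of the rows. For $W\subseteq V$ put
$$z(W)=2^{|W|}\Pr[\,a_v\cdot x=b_v\text{ for all }v\in W\,].$$
Then
$$z(\emptyset)=1,\qquad z(W)\le 2z(W-v)\ \text{ for }v\in W,\qquad Z=2^{m-p}z(V).\tag{1}$$

An *island* is a minimal nonempty set $C\subseteq V$ with $\sum_{v\in C}a_v=0$. Whether $C$ is an island depends only on the rows of $C$.

An edge can occur only in the rows of its two ends. So the rows of a set $S$ sum to zero if and only if the following holds: whenever $u\in S$ and an edge $e=uv$ lies in $a_u$, we also have $v\in S$ and $e\in a_v$. Consider the spanning subgraph formed by the edges that lie in the rows of both their ends. The condition says that $S$ is a union of components of this subgraph, each of which has row sum zero. Hence:

> Distinct islands are disjoint, and the sets with row sum zero are exactly the unions of islands.

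This also shows that a graph search finds all islands in $O(m)$ steps.

Define the *sign* of a set $C$ by $\operatorname{sgn}C=-(-1)^{\sum_{v\in C}b_v}$. We have
$$z(W)=\mathbb E\prod_{v\in W}\big(1+(-1)^{a_v\cdot x+b_v}\big).$$
Expand the product and average over $x$. Only the subsets with row sum zero survive, so
$$z(W)=\mathbb E\sum_{\substack{S\subseteq W\\ \sum_{v\in S}a_v=0}}(-1)^{\sum_{v\in S}b_v}
=\mathbb E\prod_{\text{islands }C\subseteq W}(1-\operatorname{sgn}C).\tag{2}$$

Call $W$ *free* if it contains no island, that is, if its rows are linearly independent. Put
$$q(W)=\Pr[W\text{ is free}].$$

## 4. The one estimate

**Lemma 2.** *For all $v\in W\subseteq V$ we have $q(W-v)\le 6n\,q(W)$. In particular, since $q(\emptyset)=1$, every $q(W)$ is positive.*

*Proof.* Fix $W$, and let $e=uv$ be an edge with $u\in W$. Suppose that $e\in a_u$ and $W-u$ is free, but $W$ is not free. Every island in $W$ contains $u$, so there is exactly one. The edge $e$ must cancel in its row sum. So this island contains $v$, and $e\in a_v$. It follows that $W-v$ is free. The rows are drawn independently, so
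$$\Pr[e\in a_u]\,q(W-u)\ \le\ q(W)+\mathbf 1_{v\in W}\Pr[e\in a_v]\,q(W-v).\tag{3}$$
This argument is valid for any independently drawn rows with $a_v\subseteq E_v$.

For our rows, $\Pr[e\in a_v]$ is the same for all $e\in E_v$. It is $1$ at a parity vertex and $1/2$ at an NAE vertex. Put $y_v=\Pr[e\in a_v]\,q(W-v)$ for $v\in W$, and $y_v=0$ for $v\notin W$. By (3),
$$y_u\le y_v+q(W)\qquad\text{for all adjacent }u,v.$$
It now suffices to find in each component of $G$ a vertex $r$ with $y_r\le 2n\,q(W)$. Indeed, following a path from $v\in W$ to $r$ then gives $\frac12q(W-v)\le y_v\le 3n\,q(W)$.

If the component has a vertex outside $W$, take that vertex as $r$.

Otherwise let $r$ be an NAE vertex on a cycle in the component, and let $e,f$ be the two edges of the cycle at $r$. Condition on the event $f\notin a_r$, which has probability $1/2$. This changes only the distribution of $a_r$. It leaves $q(W-r)$ unchanged and at most doubles $q(W)$. Since $r$ has degree at least 3, we still have $\Pr[e\in a_r]=1/2$.

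Apply (3) to the conditioned rows along each edge of the cycle, leaving $r$ by $e$ and returning by $f$. Add these inequalities, of which there are at most $n$. The terms at the intermediate vertices cancel, and the last term vanishes because $f\notin a_r$. In terms of the unconditioned probabilities, we get
$$y_r=\tfrac12\,q(W-r)\le n\cdot 2q(W).\qquad\blacksquare$$

## 5. Popping

To *pop* an island is to redraw the rows of all its vertices. *Popping in $W$* is the following process. Draw the rows of $W$. Then, while $W$ contains an island, choose one by any rule and pop it. Let $T$ be the number of pops. Let $\sigma$ be the product of the signs of the popped islands, with multiplicity, so that $\sigma=1$ if $T=0$.

**Lemma 3.** *Popping in $W$ has the following properties.*

*(a) It terminates almost surely. The final rows are distributed as freshly drawn rows conditioned on $W$ being free.*

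*(b) $\mathbb E\,T\le 6n^2$.*

*(c) We have $z(W)>0$, and for each $v\in W$,*
$$\mathbb E[\,\sigma\mid W-v\text{ is initially free}\,]=\frac{q(W)}{q(W-v)}\cdot\frac{z(W-v)}{z(W)}.$$

*Proof.* Give each vertex of $W$ an infinite stack of independent copies of its row, and write $\omega$ for the collection of stacks. The current rows are the top entries. Popping $C$ deletes the top entry of each stack in $C$.

**The order of pops does not matter.** Fix $\omega$, and suppose that some sequence of pops terminates. Let $C$ be any initial island. It remains an island until one of its rows is deleted. Since distinct islands are disjoint, the first popped set that meets $C$ is $C$ itself. The earlier pops are disjoint from $C$, so this pop can be moved to the front of the sequence. By induction on the length, every maximal sequence of pops is a reordering of the terminating one, and so ends with the same rows.

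**One identity.** Choose a weight $s(C)\in[-1,1]$ for each $C\subseteq W$, and a real function $g$ of the rows of $W$. Define
$$H(\omega)=g(\text{final rows})\prod_{\text{pops }C}s(C),$$
with $H(\omega)=0$ if popping does not terminate. We claim that for every $U\subseteq W$,
$$\mathbb E\big[H\cdot\mathbf 1_{U\text{ initially free}}\big]
=\mathbb E[H]\cdot\mathbb E\prod_{\text{initial islands }C\subseteq U}(1-s(C)).\tag{4}$$

Let $\mathcal F$ be a family of disjoint nonempty subsets of $U$, and let $A_{\mathcal F}$ be the event that all its members are initial islands. Let $\omega'$ be $\omega$ with the top entry deleted at each vertex of $\bigcup\mathcal F$. On $A_{\mathcal F}$ we may pop the members of $\mathcal F$ first, so
$$H(\omega)=H(\omega')\prod_{C\in\mathcal F}s(C).$$
The event $A_{\mathcal F}$ depends only on the deleted entries. The stacks $\omega'$ are independent of those entries and have the same distribution as $\omega$. Therefore
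$$\mathbb E[H\,\mathbf 1_{A_{\mathcal F}}]=\mathbb E[H]\,\Pr[A_{\mathcal F}]\prod_{C\in\mathcal F}s(C).$$
Multiply by $(-1)^{|\mathcal F|}$ and sum over all $\mathcal F$, including the empty family. The left side becomes the left side of (4), by inclusion–exclusion. The right side becomes the expansion of the product in (4). This proves the claim.

The three statements come from three choices of $s$. Note that if $W$ is initially free, then $H=g(\text{initial rows})$.

**(a)** Take $s\equiv1$ and $U=W$. The last factor in (4) is $q(W)>0$, so
$$\mathbb E H=\mathbb E[\,g(\text{initial rows})\mid W\text{ initially free}\,].$$
The choice $g\equiv1$ gives almost sure termination. General $g$ gives the distribution of the final rows.

**(b)** Take $s\equiv t\in(0,1)$, $g\equiv1$ and $U=W$. Let $c$ be the number of initial islands in $W$. Then (4) reads
$$q(W)=\mathbb E[t^T]\cdot\mathbb E[(1-t)^c]
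=\mathbb E[t^T]\,\Big(q(W)+(1-t)\Pr[c=1]+O\big((1-t)^2\big)\Big).$$
By monotone convergence,
$$\mathbb E\,T=\lim_{t\uparrow1}\frac{1-\mathbb E[t^T]}{1-t}=\frac{\Pr[c=1]}{q(W)}.$$
If $c=1$, then $W-v$ is free for some $v\in W$. So $\Pr[c=1]\le\sum_{v\in W}q(W-v)\le 6n^2q(W)$, by Lemma 2.

**(c)** Take $s=\operatorname{sgn}$ and $g\equiv1$, so that $H=\sigma$. By (2), the last factor in (4) is $z(U)$. The cases $U=W$ and $U=W-v$ give
$$q(W)=\mathbb E[\sigma]\,z(W),$$
$$q(W-v)\,\mathbb E[\,\sigma\mid W-v\text{ initially free}\,]=\mathbb E[\sigma]\,z(W-v).$$
The first equation shows that $z(W)\neq0$, so $z(W)>0$. Eliminating $\mathbb E[\sigma]$ gives the formula. $\blacksquare$

## 6. Proof of Theorem 1

Number the vertices $1,\dots,n$ in any order, and write $[k]=\{1,\dots,k\}$. A *run* consists of $n$ stages.

> **Stage $k$.** Keep the current rows $a_1,\dots,a_{k-1}$ and draw $a_k$. While $[k]$ contains an island, pop one. Record two numbers:
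>
> - $Q_k$, which is $1$ if nothing was popped in this stage and $0$ otherwise;
> - $\sigma_k$, the product of the signs of the islands popped in this stage.

**The formula.** The first $k-1$ stages together are one way of popping in $[k-1]$. By Lemma 3(a), stage $k$ is therefore distributed as popping in $[k]$, conditioned on $[k-1]$ being initially free. Lemma 2 gives
$$\mathbb E\,Q_k=\frac{q([k])}{q([k-1])}\ge\frac1{6n}.\tag{5}$$
Lemma 3(c) and the inequality in (1) give
$$\mathbb E\,\sigma_k=\mathbb E\,Q_k\cdot\frac{z([k-1])}{z([k])}\ge\frac1{12n}.\tag{6}$$
The ratios $z([k])/z([k-1])$ telescope, so by (1),
$$\boxed{\;Z=2^{m-p}\prod_{k=1}^n\frac{\mathbb E\,Q_k}{\mathbb E\,\sigma_k}\;}\tag{7}$$

**Accuracy.** Put $\delta=\varepsilon/(48n^2)$ and $R=\lceil 2\delta^{-2}\ln(32n)\rceil$. Make $R$ independent runs. Output the right side of (7), with each expectation replaced by its sample mean. If a denominator is zero, output $0$.

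All the recorded numbers lie in $[-1,1]$. By Hoeffding's inequality, each sample mean differs from its expectation by more than $\delta$ with probability at most $2e^{-R\delta^2/2}\le 1/(16n)$. So with probability at least $7/8$, all $2n$ sample means are within $\delta$ of their expectations.

In that event, (5) and (6) show that each sample mean has relative error at most $\varepsilon/(4n)$. Each is therefore within a factor $e^{\pm\varepsilon/(2n)}$ of its expectation, and the output is within a factor $e^{\pm\varepsilon}$ of $Z$.

**Running time.** A whole run is one way of popping in $V$. By Lemma 3(b), it makes at most $6n^2$ pops in expectation. Stop and output $0$ if the total number of pops ever exceeds $48n^2R$. By Markov's inequality this happens with probability at most $1/8$, so the algorithm succeeds with probability at least $3/4$.

Drawing rows needs only fair random bits. Searching for an island and popping it take $O(m)$ steps. The runs therefore take $O(mn^6\varepsilon^{-2}\log n)$ steps in the worst case. The preprocessing and the final rational arithmetic also take polynomial time. $\blacksquare$

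## 7. An example and an extension

Neither item is needed for the proof.

**A check of (7).** Let $G$ consist of two NAE vertices joined by three parallel edges, so that $Z=6$. Each row has four possible values, and a vertex with an empty row is an island of sign $+1$. Thus $\mathbb E\,Q_1=3/4$, $\mathbb E\,\sigma_1=1$ and $\mathbb E\,Q_2=1/2$.

In stage 2, once both rows are nonempty, they coincide with probability $1/3$. In that case they form an island of sign $-1$ and both are redrawn. So $\mathbb E\,\sigma_2=\frac23-\frac13\mathbb E\,\sigma_2$, which gives $\mathbb E\,\sigma_2=1/2$. Formula (7) returns $2^3\cdot\frac34\cdot1=6$.

**A function that is not windable.** Allow a fourth kind of vertex, of degree 3. It multiplies the weight of a solution by $1$ if its three edges have the same value, and by $1/3$ otherwise. This function is not windable, because the criterion in [1, Theorem 6] would require $1\le 3\cdot\frac19$.

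The same proof gives an FPRAS for the total weight. At such a vertex $v$, let $a_v$ be a uniformly random pair of edges from $E_v$, and let $b_v=0$. The weight at $v$ is then $\Pr[a_v\cdot x=b_v]$. So (1) holds with $p$ equal to the number of vertices that are not NAE.

After preprocessing, each component has a cycle through a vertex $r$ that is either NAE or of the new kind. Only Lemma 2 needs to be checked again. At a vertex of the new kind, $\Pr[e\in a_v]=2/3$ for every $e\in E_v$. If $r$ is of the new kind, conditioning on $f\notin a_r$ at most triples $q(W)$ and forces $e\in a_r$. Summing (3) around the cycle gives $q(W-r)\le3n\,q(W)$. Hence $y_r\le2n\,q(W)$, as before.
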